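\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oY}{\circledast}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

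\title{Submodules of the Whittaker Space and\\
the Exotic Monoidal Structure for $\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dor's theorem that the Weil representation defines a
symmetric monoidal structure on the smooth representations of $\GL(2)$ over a
non-Archimedean local field, with a unique associator. The category is generated
by two submodules of the unit, and on these the product is intersection.

The proof uses Fourier inversion and two elementary facts about smooth modules of
the additive group. It makes no use of the Bernstein center, and it holds in every
characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-Archimedean local field with ring of integers $\cO$, and
$G=\GL_2(F)$. We write $\Mod(G)$ for the category of smooth complex left
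$G$-modules, and $S(X)$ for the locally constant, compactly supported functions on
$X$. Fix a non-trivial smooth character $e$ of $F$. We give $F$ the self-dual Haar
measure, and give $\GL_2(\cO)\subseteq G$ volume $1$. Put
\[
  n(u)=\smat{1}{u}{0}{1},\qquad \delta(a)=\smat{a}{0}{0}{1},\qquad
  w=\smat{0}{-1}{1}{0},\qquad U=n(F).
\]

While comparing the Godement--Jacquet and Jacquet--Langlands zeta integrals, Dor
\cite{Dor} discovered a new symmetric monoidal structure on $\Mod(G)$. It is the
foundation of his category of abstractly automorphic representations. Our goal is
to prove his theorem from scratch by elementary means.

Let us first state the result, and then explain what the proof takes from earlier
work and where it differs.

\subsection{Statement of the Main Result}

The space $Y=S(\M_2(F)\times F^\times)$ has three commuting $G$-actions. Two of
them are geometric:
\begin{equation}\label{eq:geometric}
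  \rho_1(g)\Psi(m,y)=\Psi(g^{-1}m,\,y\det g),\qquad
  \rho_3(g)\Psi(m,y)=\Psi(mg^{-T},\,y\det g).
\end{equation}
The \emph{middle action} $\rho_2$ comes from the Weil representation, and will be
constructed in Section~\ref{sect:weil}.

For left $G$-modules $A$ and $M$, let $A\otimes_G M$ be the quotient of $A\otimes M$
by the relations $g^Ta\otimes m=a\otimes gm$. This is symmetric in $A$ and $M$.
Define
\[
  A\oY B=(A\otimes B)\otimes_{G\times G}Y,
\]
where $A$ is contracted with $\rho_1$, $B$ is contracted with $\rho_3$, and $G$ acts
on the result through $\rho_2$. The functor $\oY$ preserves colimits in each
variable. Transposition on $\M_2(F)$ gives a natural isomorphism
$s_{A,B}\colon A\oY B\to B\oY A$ with $s_{B,A}s_{A,B}=\id$. The unit will be the
\emph{Whittaker space} $\one$, the quotient of $S(G)$ on which left translation by
$n(u)$ acts as $e(u)$; see Subsection~\ref{subsect:conventions}.

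\begin{theorem}[Dor, for $\operatorname{char}F\neq2$]\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{item:weak} There is a natural isomorphism $l_M\colon\one\oY M\to M$,
  given in Construction~\ref{const:unit}, and $s_{\one,\one}$ is the identity.
\item\label{item:assoc} There is exactly one associator for which
  $(\oY,\one,l,s)$ is a symmetric monoidal structure on $\Mod(G)$.
\end{enumerate}
\end{theorem}

Following Dor, we call a bi-functor with an involutive symmetry and a unit as in
Item~\ref{item:weak} a \emph{weak symmetric monoidal structure}. The two items are
the results of \cite[\S3.3]{Dor} and \cite[\S3.6]{Dor}, respectively.

\subsection{The Idea of the Proof}

Let $E=S(\SL_2(\cO)\backslash G)$. Dor builds the associator on the two generators
$\one$ and $E$, using a map $E\to\one$ and an isomorphism $E\oY E\cong E$ that comes
from the test function $1_{\M_2(\cO)}$. We keep this plan and these objects, all of
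which are his. To carry the plan out, he works in the Bernstein decomposition. He
shows that $\one$ represents the Whittaker functor on each component, computes the
endomorphism rings of $\one$ and $E$ in terms of the Bernstein center, and
identifies the subcategories that they generate \cite[\S\S3.4--3.5]{Dor}. Both the
idempotence of $E$ and the naturality of the associator are deduced from this
spectral information.

We replace all of it by one observation: \emph{the map $E\to\one$ is injective}. This
is seen by looking at a matrix of largest norm in the support of a function, and the
same argument shows that $E\oY E\to E$ is injective. On the generators, the product
then becomes intersection inside $\one$, and every morphism acts on a product by
restriction. So the associator is an identity map, and we never need to know what
the morphisms between the generators are.

The preliminary steps also become shorter. After a Fourier transform in one matrix
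entry, the symmetry between the three actions on $Y$ is a permutation of
coordinates. This replaces the lifting to the metaplectic group in
\cite[\S2.2]{Dor}. It also replaces the Gelfand--Kazhdan orbit analysis of
\cite[\S3.3]{Dor} by a single symmetric integral.

\begin{remark}
Several of our ingredients are familiar in other settings. The symmetric coordinates
are essentially those of Kazhdan's model for the minimal representation of $D_4$
(\cite{Kaz}; see also \cite[\S3]{KPW}). The embedding $E\subseteq\one$ is an
elementary relative of the Casselman--Shalika theorem, in its form as a freeness
statement over the spherical Hecke algebra (see \cite[\S6]{Luo}). The splitting in
the proof of Claim~\ref{claim:generate} is an explicit form of the map
$\Phi^+\Phi^-\to\id$ of Bernstein and Zelevinsky \cite[\S3.2]{BZ}. Finally, in a
category already known to be monoidal, an object like $E$ is an \emph{open
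idempotent} \cite{BD} or \emph{subunit} \cite[\S2]{EHT}, and the product of subunits
is known to behave as intersection. Proposition~\ref{prop:criterion} runs this
principle backwards in order to produce the associator.
\end{remark}

Section~\ref{sect:weil} constructs the middle action, and
Section~\ref{sect:monoidal} proves Theorem~\ref{thm:main}. No result of \cite{Dor} is
used. Section~\ref{sect:consequences}, which is not needed for the theorem, recovers
Dor's comparison of zeta integrals and the adelic version of the monoidal structure.

\section{The Weil Representation}\label{sect:weil}

In this section we define an action of the symmetric group $S_3$ on $Y$, and obtain
the middle action from it by conjugation.

\begin{construction}
For $\Psi\in Y$, put
\[
  \widehat\Psi(t_1,t_2,t_3;z,y)
  =\int_F\Psi\left(\begin{pmatrix}a&t_1\\t_3&z\end{pmatrix},y\right)e(-yat_2)\,da.
\]
This is a Fourier transform followed by the change of variable $t_2\mapsto yt_2$, so
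it is a bijection $Y\to S(F^4\times F^\times)$. Let $S_3$ act on $Y$ by permuting
$t_1,t_2,t_3$.

The transposition $\tau=(1,3)$ acts by $\tau\Psi(m,y)=\Psi(m^T,y)$. To describe
$\sigma=(1,2)$, write a matrix by its rows as $\binom xv$, and write $x\wedge v$ for
its determinant. Fourier inversion gives
\begin{equation}\label{eq:sigma}
  \sigma\Psi\left(\tbinom xv,y\right)
  =|y|\int_{F^2}\Psi\left(\tbinom{x'}v,y\right)e(y\,x\wedge x')\,dx'.
\end{equation}
We define $\rho_2(g)=\sigma\rho_1(g)\sigma$.
\end{construction}

\begin{proposition}\label{prop:weil}
The smooth actions $\rho_1,\rho_2,\rho_3$ commute, and
$\pi\rho_i(g)\pi^{-1}=\rho_{\pi(i)}(g)$ for all $\pi\in S_3$. Moreover,
\begin{equation}\label{eq:mirabolic}
  \rho_2(n(u))\Psi(m,y)=e(uy\det m)\Psi(m,y),\qquad
  \rho_2(\delta(a))\Psi(m,y)=|a|\,\Psi(m,ay).
\end{equation}
\end{proposition}

\begin{proof}
The substitution $x'\mapsto x'g^T$ in \eqref{eq:sigma} shows that $\sigma$ commutes
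with $\rho_3(g)$. Hence $\pi\rho_3\pi^{-1}$ depends only on $\pi(3)$. Taking
$\pi=\tau$ and $\pi=\sigma\tau$, we see that it equals $\rho_{\pi(3)}$, and the
conjugation formula follows. Every pair of distinct actions is therefore conjugate
to the commuting pair $(\rho_1,\rho_3)$. For \eqref{eq:mirabolic}, apply
\eqref{eq:sigma} to $\rho_1(n(u))\Psi$ and to $\rho_1(\delta(a))\Psi$, and substitute
$x'\mapsto x'+uv$ and $x'\mapsto ax'$, respectively.
\end{proof}

\begin{remark}
Let us check that this is the $S_3\ltimes G^3$-module of \cite{Dor}. Two applications
of \eqref{eq:sigma} give
\[
  \rho_2(w)\Psi(m,y)=|y|^2\int_{\M_2(F)}\Psi(m',y)\,e(-y\langle m,m'\rangle)\,dm',
\]
where $\langle m,m'\rangle=\det(m+m')-\det m-\det m'$. Together with
\eqref{eq:geometric} and \eqref{eq:mirabolic}, these are the formulas of
\cite[\S\S2.2--2.4]{Dor} on a set of generators of $G^3$. At $y=1$, the operators
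$\tau$ and $\tau\sigma$ are the ones written there for the generators of $S_3$. This
determines them for all $y$, because they normalize the action of $G^3$.
\end{remark}

\section{The Symmetric Monoidal Structure}\label{sect:monoidal}

This section is devoted to Theorem~\ref{thm:main}. After fixing conventions in
Subsection~\ref{subsect:conventions}, we prove Item~\ref{item:weak} in
Subsection~\ref{subsect:unit}. Subsection~\ref{subsect:criterion} gives a general
criterion for associativity, which we verify in Subsection~\ref{subsect:assoc}.

\subsection{Fixing Conventions}\label{subsect:conventions}

\begin{recollection}
Let $M$ be a smooth $U$-module and $\chi$ a smooth character of $F$, possibly
trivial. Let $M_\chi$ be the quotient of $M$ by the span of the vectors
$n(u)v-\chi(u)v$. We use two standard facts \cite[\S8.1]{BH}:
\begin{itemize}
\item[(J1)] A vector $v$ vanishes in $M_\chi$ if and only if
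  $\int_\fa\chi(u)\,n(-u)v\,du=0$ for all sufficiently large fractional ideals $\fa$.
\item[(J2)] A vector that vanishes in $M_\chi$ for every $\chi$ is zero.
\end{itemize}
We write $\Phi M=M_e$, and we write $\Phi_i$ when $U$ acts through $\rho_i$.
\end{recollection}

Let $H=S(G)$, with the two actions
\[
  \rho_1(g)f(h)=f(g^{-1}h),\qquad \rho_3(g)f(h)=f(hg^{-T}).
\]
Put $K=\SL_2(\cO)$, and define
\[
  \one=\Phi_1H,\qquad E=H^{\rho_1(K)}.
\]
We regard $H$, $\one$ and $E$ as objects of $\Mod(G)$ through $\rho_3$. Every vector
$v$ of a smooth module $M$ lies in the image of a morphism $H\to M$, namely
$f\mapsto\int f(h)h^Tv\,dh$.

The usual isomorphism
\begin{equation}\label{eq:regular}
  H\otimes_GM\xrightarrow{\sim}M,\qquad f\otimes v\mapsto\int_Gf(h)\,hv\,dh,
\end{equation}
carries $\rho_1$ to the action on $M$. The tensor product commutes with co-invariants
and with averaging over $K$. Therefore,
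\begin{equation}\label{eq:contract}
  (E\to H\to\one)\otimes_GM\quad\text{is}\quad M^K\to M\to\Phi M.
\end{equation}

\subsection{Unitality of \texorpdfstring{$\oY$}{the Product}}\label{subsect:unit}

For $\Psi\in Y$ and $f\in H$, define functions on $G$ by
\[
  \res\Psi(h)=\Psi(h,\det h^{-1}),\qquad f^\flat(h)=\int_Ff(n(u)h)\,e(u)\,du.
\]

\begin{lemma}\label{lemma:coinvariants}
The map $\res$ induces an isomorphism $\Phi_2Y\xrightarrow{\sim}H$ that respects
$\rho_1$ and $\rho_3$. A function $f\in H$ vanishes in $\one$ if and only if
$f^\flat=0$.
\end{lemma}

\begin{proof}
The map $\res$ is restriction to the closed invariant subset $\{y\det m=1\}\cong G$,
so it is equivariant and onto $H$. By \eqref{eq:mirabolic}, the integral in (J1) is a
non-zero multiple of $\Psi$ cut off to the set where $u\mapsto e(u(1-y\det m))$ is
trivial on $\fa$. These closed sets decrease to $\{y\det m=1\}$. Since $\Psi$ has
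compact support, it vanishes in $\Phi_2Y$ exactly when $\res\Psi=0$.

For $f\in H$, the integral in (J1) is the function
$h\mapsto\int_\fa f(n(u)h)e(u)\,du$. Its value at a fixed $h$ is $f^\flat(h)$ for
large $\fa$, which proves one direction. For the other, let $C$ be the support of
$f$, and suppose that $n(\fa)\supseteq U\cap CC^{-1}$. Then $u\mapsto f(n(u)h)$ is
supported in a single coset of $\fa$, so the value at every $h$ is either
$f^\flat(h)$ or $0$.
\end{proof}

\begin{construction}\label{const:unit}
Let $l_M$ be the composition of isomorphisms
\[
  \one\oY M\overset{\eqref{eq:contract}}{=}\Phi_1Y\otimes_GM
  \xrightarrow{\ \sigma\ }\Phi_2Y\otimes_GM
  \xrightarrow{\ \res\ }H\otimes_GM
  \overset{\eqref{eq:regular}}{=}M,
\]
where $M$ is contracted with $\rho_3$ throughout. It is $G$-equivariant because
$\sigma$ carries $\rho_2$ to $\rho_1$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item~\ref{item:weak}]
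It remains to show that $s_{\one,\one}=\id$. By \eqref{eq:contract}, this says that
$\tau$ acts trivially on $\Phi_1\Phi_3Y$. Conjugating by $(2,3)$, we may show instead
that $\sigma$ acts trivially on $\Phi_1\Phi_2Y$. By Lemma~\ref{lemma:coinvariants},
this means that $(\res\sigma\Psi)^\flat=(\res\Psi)^\flat$ for all $\Psi$. Since
$\sigma$, $\res$ and $\flat$ commute with $\rho_3$, it is enough to compare the values
at $1\in G$. Fourier inversion gives
\[
  (\res\Psi)^\flat(1)=\int_F\Psi(n(t_1),1)\,e(t_1)\,dt_1
  =\int_{F^2}\widehat\Psi(t_1,t_2,0;1,1)\,e(t_1+t_2)\,dt_1\,dt_2,
\]
and this is unchanged when $t_1$ and $t_2$ are exchanged.
\end{proof}

\begin{remark}
The substitution $h\mapsto\smat0110h^{-T}$ identifies $\one$ with the model of the
unit in \cite[\S3.3]{Dor}, and turns $l$ into the unit constraint given there.
\end{remark}

\begin{remark}\label{remark:character}
Up to isomorphism, $(\oY,\one,l,s)$ does not depend on $e$. Indeed, let
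$e'(u)=e(cu)$, and mark the corresponding objects with a prime. The operator
$T\Psi(m,y)=\Psi(m,cy)$ commutes with $\rho_1$, $\rho_3$ and $\tau$, and satisfies
$\sigma'T=T\sigma$. Thus it identifies $(\oY,s)$ with $(\oY',s')$. By
\eqref{eq:mirabolic}, we have $\sigma'T=\sigma\circ|c|^{-1}\rho_1(\delta(c))$. So the
isomorphism $\one'\to\one$ induced by $|c|^{-1}\rho_1(\delta(c))$ identifies $l'$ with
$l$.
\end{remark}

\subsection{Restriction to Submodules of the Unit}\label{subsect:criterion}

In this subsection, $\cC$ is the category of smooth modules of any locally profinite
group. A set $\cP$ of objects \emph{generates} $\cC$ if every object is a quotient of
a direct sum of members of $\cP$. We view $\cP$ as a full subcategory.

\begin{proposition}\label{prop:criterion}
Let $(\oY,\one,l,s)$ be a weak symmetric monoidal structure on $\cC$ that preserves
colimits in each variable. Let $\cP$ be a set of submodules of $\one$ that contains
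$\one$, is closed under finite intersections, and generates $\cC$. Suppose that for
all $P,Q\in\cP$, the map
\[
  m_{P,Q}\colon P\oY Q\longrightarrow\one\oY\one\xrightarrow{\ l_\one\ }\one
\]
is an isomorphism onto $P\cap Q$. Then exactly one associator makes the structure
symmetric monoidal.
\end{proposition}

We will use the following standard extension principle, whose proof we include.

\begin{lemma}\label{lemma:extend}
Suppose that $\cP$ generates $\cC$, and that $T,T'\colon\cC^n\to\cC$ preserve colimits
in each variable. Then every natural transformation
$\eta\colon T|_{\cP^n}\to T'|_{\cP^n}$ extends uniquely to $\cC^n$.
\end{lemma}

\begin{proof}
Let $n=1$. On direct sums of members of $\cP$, define $\eta$ summand by summand. This
is natural for every map between two such sums: a direct sum of modules embeds in
their product, so naturality can be tested on one summand of the source and after
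projecting to one summand of the target.

Any $M$ has a functorial surjection from $Q(M)=\bigoplus_{P\in\cP,\,P\to M}P$, whose
kernel is a quotient of another such sum. By right exactness, $\eta_{Q(M)}$ descends
to a map $\eta_M\colon T(M)\to T'(M)$. Since $T(Q(M))\to T(M)$ is onto, $\eta_M$ is
natural in $M$, agrees with the given map for $M\in\cP$, and is the only possible
choice.

For general $n$, extend in one variable at a time. Uniqueness ensures that naturality
in the other variables is preserved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The right unit constraint is $r_M=l_Ms_{M,\one}$, and $r_\one=l_\one$ because
$s_{\one,\one}=\id$. For $P,Q\in\cP$, identify $P\oY Q$ with $P\cap Q$ by means of
$m_{P,Q}$. By naturality with respect to the inclusions into $\one$, the maps $l_P$,
$r_P$ and $s_{P,Q}$ become identity maps, and the maps
\[
  P\oY Q\to P\oY\one\xrightarrow{r_P}P,\qquad Q\oY P\to\one\oY P\xrightarrow{l_P}P
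\]
both become the inclusion $P\cap Q\subseteq P$. But these two maps are natural in
$P$. We conclude that for an \emph{arbitrary} morphism $f\colon P\to P'$ in $\cP$,
\begin{equation}\label{eq:restriction}
  f\oY Q=f|_{P\cap Q}=Q\oY f.
\end{equation}

Both $(P\oY Q)\oY R$ and $P\oY(Q\oY R)$ are now identified with $P\cap Q\cap R$. By
\eqref{eq:restriction}, a morphism in any one of the three variables acts on both by
restriction. So the identity maps of $P\cap Q\cap R$ form a natural isomorphism on
$\cP^3$. Applying Lemma~\ref{lemma:extend} to it and to its inverse, we get a natural
isomorphism
\[
  a_{A,B,C}\colon(A\oY B)\oY C\xrightarrow{\sim}A\oY(B\oY C)
\]
on $\cC^3$. By the uniqueness in the same lemma, the pentagon, triangle and hexagon
axioms can be tested on objects of $\cP$. There, under our identifications, every
arrow in them is an identity map.

Finally, let $a'$ be any associator. The triangle axiom determines
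$a'_{\one,\one,\one}$. Since $P\oY(Q\oY R)\to\one\oY(\one\oY\one)$ is injective,
naturality determines $a'$ on $\cP^3$, and Lemma~\ref{lemma:extend} determines it
everywhere.
\end{proof}

\subsection{Associativity of \texorpdfstring{$\oY$}{the Product}}\label{subsect:assoc}

By Remark~\ref{remark:character}, we may assume that $\cO$ is the largest fractional
ideal on which $e$ is trivial, so that $\cO$ has volume $1$. The theorem will follow
from three claims.

\begin{claim}\label{claim:embed}
The natural maps $E\to\one$ and $Y^{\rho_1(K)}\to\Phi_1Y$ are injective.
\end{claim}

\begin{claim}\label{claim:idempotent}
The induced map $E\oY E\to\one\oY E$ is an isomorphism.
\end{claim}

\begin{claim}\label{claim:generate}
The modules $\one$ and $E$ generate $\Mod(G)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item~\ref{item:assoc}]
By Claims~\ref{claim:embed} and~\ref{claim:generate}, $\cP=\{\one,E\}$ is a generating
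set of submodules of $\one$. The maps $m_{\one,P}$ and $m_{P,\one}$ are the
isomorphisms $l_P$ and $r_P$ onto $P$. The map $m_{E,E}$ is the isomorphism of
Claim~\ref{claim:idempotent} followed by $l_E$. Hence
Proposition~\ref{prop:criterion} applies.
\end{proof}

It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{claim:embed}]
Let $\|\cdot\|$ denote the largest absolute value of an entry. Let $\Psi\in Y$ be
non-zero and $\rho_1(K)$-invariant, and choose a point $(m,y)$ of its support with
$\|m\|$ maximal. The support is open, so $m\neq0$. Replacing $m$ by $wm$ if necessary,
we may assume that the bottom row of $m$ has norm $\|m\|$.

If $|u|>1$, then $\|n(u)m\|=|u|\,\|m\|>\|m\|$, so $\Psi(n(u)m,y)=0$. If $|u|\leq1$,
then $n(u)\in K$ and $e(u)=1$. Hence, for every $\fa\supseteq\cO$,
\[
  \int_\fa\Psi(n(u)m,y)\,e(u)\,du=\Psi(m,y)\neq0.
\]
By (J1), $\Psi$ does not vanish in $\Phi_1Y$. The proof for $E\to\one$ is the same,
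with the variable $y$ omitted.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:idempotent}]
By \eqref{eq:contract}, the map in question is the first arrow in
\[
  Y^{\rho_1(K)\times\rho_3(K)}\longrightarrow(\Phi_1Y)^{\rho_3(K)}
  \xrightarrow[\sim]{\ \res\circ\sigma\ }H^{\rho_3(K)}=S(G/K),
\]
where $G$ acts on the last space by left translation. It is injective by
Claim~\ref{claim:embed}.

For $\phi\in S(\cO^\times)$, the function $1_{\M_2(\cO)}(m)\phi(y)$ lies in the
source, and $\sigma$ fixes it by \eqref{eq:sigma}. Its image is therefore
$1_{\GL_2(\cO)}(h)\phi(\det h^{-1})$. These functions make up $S(\GL_2(\cO)/K)$, whose
left translates span $S(G/K)$. So the map is onto.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:generate}]
We first split the projection $H\to\one$. For $f\in H$, put
\[
  \kappa f(h)=\int_{\cO^\times}f^\flat(\delta(a)h)\,da,
\]
with the additive Haar measure. This function is right invariant under a compact open
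subgroup $K'$, and is supported on finitely many sets $UhK'$. On each of them,
\[
  \kappa f(n(u)h)=\int_{\cO^\times}e(-au)\,f^\flat(\delta(a)h)\,da
\]
is, as a function of $u$, the Fourier transform of an element of $S(F)$. Hence
$\kappa f\in H$, and Fourier inversion at $a=1$ gives $(\kappa f)^\flat=f^\flat$. Also,
$\kappa$ commutes with $\rho_3$. By Lemma~\ref{lemma:coinvariants}, it defines a
section $\kappa\colon\one\to H$.

Let $H'=\sum_{g\in G}\rho_1(g)\kappa(\one)$. This is a sum of copies of $\one$, and is
stable under $\rho_1$. Consider $N=H/H'$ with the action $\rho_1$. Since $H'$ maps
onto $\Phi_1H$, we have $N_e=0$. Conjugating by the matrices $\delta(a)$, we get
$N_\chi=0$ for every $\chi\neq1$. Thus $n(u)v-v$ vanishes in every $N_\chi$, including
the one with $\chi=1$, and (J2) shows that $U$ acts trivially on $N$. The conjugates of
$U$ generate $\SL_2(F)$, so $\SL_2(F)$ acts trivially on $N$ as well.

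In particular, every $f\in H$ is congruent modulo $H'$ to its average over $\rho_1(K)$.
That is, $H=H'+E$. Since $H$ generates $\Mod(G)$, the claim follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Additional Consequences}\label{sect:consequences}

We finish by recovering two further results of \cite{Dor} from the same arguments.

\subsection{Comparison of Zeta Integrals}

Let $V$ be a generic irreducible $G$-module, and let $V(n)$ be its twist by
$|\det|^n$. Recall from \cite[\S2]{JL} that $V$ has a non-zero functional $\lambda$ with
$\lambda(n(u)v)=e(u)\lambda(v)$, unique up to a scalar. The map sending $v$ to the
function $y\mapsto\lambda(\delta(y)v)$ is injective, and its image is the Kirillov
model $\mathcal K(V)$.

Let $V'$ be the smooth dual $\widetilde V$ with the action
$g\tilde v=\tilde v\circ g^T$. Then $V'\oY V$ is the module
$\widetilde V\otimes_GY\otimes_GV$ of \cite[\S2.1]{Dor}, and the following is the
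comparison stated there.

\begin{corollary}
The formula
\[
  \nu(\tilde v\otimes v\otimes\Psi)(y)
  =\int_G\langle\tilde v,gv\rangle\,\Psi(g,y\det g^{-1})\,dg
\]
defines an isomorphism of $G$-modules $V'\oY V\xrightarrow{\sim}\mathcal K(V(-1))(1)$.
The middle action is the only $G$-action on $Y$ for which all of these maps are
equivariant.
\end{corollary}

\begin{proof}
The formula respects the relations defining $\oY$. Put $\lambda(x)=\nu(x)(1)$. This
functional is non-zero because $\res$ is onto, and \eqref{eq:mirabolic} gives
\[
  \lambda(n(u)x)=e(u)\lambda(x),\qquad \nu(x)(y)=|y|^{-1}\lambda(\delta(y)x).
\]
For the first assertion, it is therefore enough to show that the non-zero module
$V'\oY V$ is a quotient of $V$.

In the proof of Claim~\ref{claim:generate}, the module $H/H'$ is a quotient of the
$\rho_1(\SL_2(F))$-co-invariants of $H$. These form the space $S(F^\times)$, on which
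$\rho_3(\SL_2(F))$ acts trivially too. But $\SL_2(F)$ acts non-trivially on the
irreducible module $V'$, so a surjection $H\to V'$ cannot kill $H'$. Hence $V'$ is a
quotient of $\one$, and $V'\oY V$ is a quotient of $\one\oY V\cong V$.

By the Plancherel theorem, a function in $S(G)$ is determined by its action on the
tempered irreducible representations, all of which are generic. Since
$G\times F^\times$ is dense in $\M_2(F)\times F^\times$, the functions
$\nu(\tilde v\otimes v\otimes\Psi)$, taken over all $V$, $\tilde v$ and $v$, determine
$\Psi$. This gives the second assertion.
\end{proof}

\subsection{The Adelic Version}

Let $\bA$ be the ring of adeles of a global function field $k$, and fix a non-trivial
character of $\bA/k$. Put $Y_\bA=S(\M_2(\bA)\times\bA^\times)$, $H_\bA=S(\GL_2(\bA))$
and $\one_\bA=\Phi_1H_\bA$.

\begin{corollary}
Theorem~\ref{thm:main} holds for $\Mod(\GL_2(\bA))$, with the product defined by
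$Y_\bA$ and the unit $\one_\bA$.
\end{corollary}

\begin{proof}
The three spaces are restricted tensor products of the local ones. The distinguished
vectors are $\Psi_v=1_{\M_2(\cO_v)\times\cO_v^\times}$, $f_v=1_{\GL_2(\cO_v)}$, and the
class of $f_v$. For almost all $v$, the group $S_3\ltimes\GL_2(\cO_v)^3$ fixes
$\Psi_v$, and $\res\Psi_v=f_v\in E_v$. Co-invariants commute with direct limits, so on
restricted tensor products both $\Phi_i$ and $\oY$ are computed place by place. In
particular, $\res\circ\sigma$ identifies $\Phi_1Y_\bA$ with $H_\bA$, and
Item~\ref{item:weak} follows from the local case.

For a set $T$ of places, let $P_T\subseteq\one_\bA$ be the restricted tensor product
with factor $E_v$ for $v\in T$ and $\one_v$ for $v\notin T$. At the finitely many places
where the character does not have conductor $\cO_v$, we obtain $E_v\subseteq\one_v$
through Remark~\ref{remark:character}. Computing place by place, $m_{P_T,P_{T'}}$ is an
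isomorphism onto $P_{T\cup T'}=P_T\cap P_{T'}$. A pure tensor in $H_\bA$ has the factor
$f_v\in E_v$ at almost all places. By Claim~\ref{claim:generate} at the remaining
places, it lies in a sum of images of modules $P_T$. So the $P_T$ generate, and
Proposition~\ref{prop:criterion} applies.
\end{proof}

This is the symmetric monoidal category of \cite[\S4.2]{Dor}. For the algebra of
automorphic functions inside it, and for its category of modules, we refer to
\cite[\S\S4.3--4.6]{Dor}.

\begin{thebibliography}{KPW}

\bibitem[BD]{BD}
M.~Boyarchenko and V.~Drinfeld,
\emph{Character sheaves on unipotent groups in positive characteristic: foundations},
arXiv:0810.0794.

\bibitem[BH]{BH}
C.~J.~Bushnell and G.~Henniart,
\emph{The Local Langlands Conjecture for $\GL(2)$},
Grundlehren der mathematischen Wissenschaften 335, Springer, 2006.

\bibitem[BZ]{BZ}
I.~N.~Bernstein and A.~V.~Zelevinsky,
\emph{Induced representations of reductive $p$-adic groups. I},
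Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 441--472.

\bibitem[Dor]{Dor}
G.~Dor,
\emph{Exotic monoidal structures and abstractly automorphic representations for
$\GL(2)$}, arXiv:2011.03313, version of September 2022.

\bibitem[EHT]{EHT}
P.~Enrique Moliner, C.~Heunen and S.~Tull,
\emph{Tensor topology}, arXiv:1810.01383.

\bibitem[JL]{JL}
H.~Jacquet and R.~P.~Langlands,
\emph{Automorphic Forms on $\GL(2)$},
Lecture Notes in Mathematics 114, Springer, 1970.

\bibitem[Kaz]{Kaz}
D.~Kazhdan,
\emph{The minimal representation of $D_4$},
in Operator Algebras, Unitary Representations, Enveloping Algebras, and Invariant
Theory, Progress in Mathematics 92, Birkh\"auser, 1990.

\bibitem[KPW]{KPW}
D.~Kazhdan, B.~Pioline and A.~Waldron,
\emph{Minimal representations, spherical vectors, and exceptional theta series},
arXiv:hep-th/0107222.

\bibitem[Luo]{Luo}
Y.~Luo,
\emph{A tale of two idempotents: Casselman--Shalika and spherical genericity},
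arXiv:2607.28354.

\end{thebibliography}

\end{document}
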